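\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[vlined,boxed]{algorithm2e}

\newcommand{\V}{\mathcal{V}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\vbound}{\mathtt{vbound}}
\newcommand{\tbound}{\mathtt{tbound}}

\begin{document}

\title{The Polynomial Complexity of Vector Addition Systems with States:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The complexity of a vector addition system with states is the length of its
longest trace, as a function of a bound $N$ on the initial values.
Zuleger proved that for a connected system of dimension $n$ this function is
either at least exponential or in $\Theta(N^k)$ for an integer $1\le k\le 2^n$,
and that $k$ is computable in polynomial time.
We give a short, self-contained proof of this theorem, including the precise
bounds for individual variables and transitions.
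All exponents are read off one decreasing chain of cones.
A single construction gives both the polynomial and the exponential lower bounds,
and the bound on $k$ follows from the pigeonhole principle.
\end{abstract}

\section{Introduction}

Vector addition systems with states (VASSs)~\cite{HP79} are finite automata whose
transitions add integer vectors to a tuple of non-negative variables.
They serve as models of concurrent systems with an unknown number of
processes~\cite{GS92}, and as abstractions in the resource analysis of
programs~\cite{SZV14}.
In both applications the initial values are a parameter, and one asks how the
length of the longest trace grows with them.

Leroux~\cite{Ler18} showed that this growth is either polynomially bounded or at
least exponential, and that the two cases can be told apart in polynomial time.
Br\'azdil et al.~\cite{BCKNVZ18} found the exact degree for VASSs whose variables
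remain linearly bounded.
Zuleger~\cite{Zul20} settled the question for all connected VASSs:
the complexity is in $2^{\Omega(N)}$ or in $\Theta(N^k)$, the integer $k$ is
computable in polynomial time, and $1\le k\le 2^n$ in dimension $n$.
In this paper we prove Zuleger's theorem by a shorter route.
The only results we use without proof are Euler's theorem, Farkas' Lemma and the
polynomial-time solvability of linear programs.

\subsection{Overview and Illustration of Results}

We borrow the running example of~\cite{Zul20}.
It has variables $x,y,z$, states $s_1,\dots,s_4$ and the following transitions:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{loops:}   & s_1\to s_1:\ (-1,1,-1) & s_2\to s_2:\ (1,-1,1)\\
                & s_3\to s_3:\ (-1,1,1)  & s_4\to s_4:\ (1,-1,-1)\\
\text{links:}   & s_1\rightleftarrows s_2:\ (0,0,-1)
                & s_3\rightleftarrows s_4:\ (0,0,-1)\\
\text{bridges:} & s_1\to s_3:\ (-1,0,0)  & s_4\to s_2:\ (0,0,0)
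\end{array}
\]
The bridges can be used $\Theta(N)$ times, the links $\Theta(N^2)$ times and the
loops $\Theta(N^3)$ times.
The variables $x,y$ reach $\Theta(N)$, and $z$ reaches $\Theta(N^2)$.

We obtain such exponents from cones $K_1\supseteq K_2\supseteq\cdots$ of
transition counts.
The exponent of a transition or variable is the first $l$ at which its count or
its total update vanishes on $K_l$.
Three observations prove that these exponents are correct and small.
\begin{enumerate}
\item The counts of any trace satisfy the inequalities of $K_l$ up to an error of
$O(N^l)$. By Farkas' Lemma, whatever vanishes on $K_l$ is $O(N^l)$.
\item Vectors from $K_1,\dots,K_L$ can be arranged into a cycle $W(M,L)$ of nested
loops, each repeated $M$ times. We run such cycles in rounds of growing size, so
that earlier rounds pay for later ones. Letting $M$ grow gives the polynomial
lower bounds. Letting $L$ grow gives the exponential ones.
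\item A trace that is much longer than the number of possible values of its small
variables consists mostly of cycles that leave these variables unchanged.
This bounds each exponent by the sum of the smaller variable exponents.
\end{enumerate}

\subsection{Related Work}

The closest work is~\cite{Zul20}, and several of its ideas remain.
Our cones are a variant of its constraint system~(I).
Also due to Zuleger are the nesting of cycles, the rule for skipping levels, the
charging of errors to rare transitions in the upper bound, and the inequality of
Lemma~\ref{lem:sum}.
Alternating linear programming with a decomposition into components goes back to
Kosaraju and Sullivan~\cite{KS88}.

The difference lies in the proofs.
For the lower bound, \cite{Zul20} builds sequences of transitions that are not
paths, arranges them in phases and shuffles them into paths; the exponential case
is delegated to a lemma of~\cite{Ler18}.
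Lemmas~\ref{lem:nested} and~\ref{lem:rounds} replace all of this.
For the bound on $k$, \cite{Zul20} triangularizes the ranking functions along the
branches of a tree and runs two further inductions with the resulting potentials.
We replace this by a counting argument.
The dual constraint system, the ranking functions and the VASS with duplicated
variables are not needed.
Two of our devices have familiar ancestors.
Repeating cycles with growing multiplicities is the mechanism behind Leroux's
iteration schemes~\cite{Ler18}, and cutting out cycles that fix the small
variables is in the style of Rackoff~\cite{Rac78}.

Ajdar\'ow and Ku\v{c}era~\cite{AK21} build on~\cite{Zul20} and show that the
problem becomes NP-hard for VASSs that are not connected.
Ajdar\'ow~\cite{Ajd25,Ajd26} treats probabilistic VASSs, for a coarser notion of
asymptotic estimate and with larger bounds on the degree.
See~\cite{Kuc21} for a survey.

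\section{Preliminaries}

\paragraph{Vector Addition System with States (VASS).}
Let $X$ be a set of $n\ge1$ \emph{variables}.
A VASS $\V=(Q,T)$ has a finite set $Q$ of \emph{states} and a finite non-empty set
$T\subseteq Q\times\mathbb{Z}^X\times Q$ of \emph{transitions}.
A transition $t=(p,d_t,q)$ has \emph{source} $p$, \emph{update} $d_t$ (encoded in
binary) and \emph{target} $q$.
Paths and cycles may repeat states and transitions, and may be empty.
A \emph{step} is an occurrence of a transition in a path.
Throughout, we fix a VASS $\V$ that is \emph{connected}: there is a path from
every state to every state.

The \emph{count vector} of a path is the vector in $\mathbb{N}^T$ that records how
often each transition occurs.
For $\mu\in\mathbb{Q}^T$ and $x\in X$ let
\[ D_x(\mu)=\sum_{t\in T}\mu(t)\,d_t(x). \]
The \emph{effect} on $x$ of a path with count vector $\mu$ is $D_x(\mu)$.
A \emph{trace} is a path together with initial values in $\mathbb{N}^X$ such that
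no variable becomes negative when the updates are added in order.
It is an \emph{$N$-trace} if all initial values are at most $N$.
We write $\comp(N)$, $\vbound_x(N)$ and $\tbound_t(N)$ for the suprema, over all
$N$-traces, of the length, the final value of $x$ and the number of occurrences of
$t$, respectively. These suprema may be infinite.
Constants hidden in asymptotic notation never depend on $N$ or on the trace.

\paragraph{Circulations.}
A \emph{circulation} is a vector $\mu\in\mathbb{Q}^T$, $\mu\ge0$, such that at
every state the incoming and the outgoing transitions have the same total weight.
Its \emph{support} is $\{t\mid\mu(t)>0\}$.
For $C\subseteq Q$, the vector $\mu|_C$ agrees with $\mu$ on the transitions with
source in $C$ and is zero elsewhere.
The \emph{components} of a set $U\subseteq T$ are the state sets of the connected
components of the graph $(Q,U)$, ignoring directions.
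Isolated states count as components, so the components partition $Q$.

\paragraph{Standard Facts.}
We use the following three facts; see~\cite{Sch86} for the last two.
\begin{itemize}
\item \emph{Euler's theorem.} If $\mu$ is an integral circulation and $C$ is a
component of its support, then some cycle has count vector $\mu|_C$ and visits
exactly the states of $C$.
\item \emph{Farkas' Lemma.} Let $f,\varphi_1,\dots,\varphi_m$ be linear forms on
$\mathbb{Q}^T$. If $f(\mu)\le0$ whenever all $\varphi_i(\mu)\ge0$, then
$f=-\sum_i\lambda_i\varphi_i$ for some $\lambda_i\ge0$.
\item Feasibility of a system of linear inequalities over $\mathbb{Q}$ is
decidable in polynomial time.
\end{itemize}

The routine proofs for Sections~\ref{sec:cones} and~\ref{sec:alg} are in the
appendix. All other proofs are given in full in the text.

\section{A Chain of Cones}\label{sec:cones}

We define cones $K_l$, for $l\ge1$, together with \emph{exponents}
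$a_x,b_t\in\{1,2,\dots\}\cup\{\infty\}$ for all variables $x$ and transitions $t$.
For $l\ge0$ let
\[ T_l=\{t\in T\mid b_t>l\},\qquad P_l=\text{the set of components of }T_l. \]
Thus $T_0=T$ and $P_0=\{Q\}$.
We write $l\ominus a=\max(0,l-a)$, with $l\ominus\infty=0$.

\begin{definition}
For $l\ge1$, the cone $K_l$ consists of the circulations $\mu$ with
\begin{equation}\label{eq:cone}
D_x(\mu|_C)\ge0\qquad\text{for all }x\in X\text{ and }C\in P_{l\ominus a_x}.
\end{equation}
The exponent $a_x$ is the least $l$ such that $D_x$ vanishes on $K_l$.
The exponent $b_t$ is the least $l$ such that $\mu\mapsto\mu(t)$ vanishes on
$K_l$. If there is no such $l$, the exponent is $\infty$.
\end{definition}

This is a recursion on $l$, because~\eqref{eq:cone} depends only on the exponents
below $l$.
Indeed, if $a_x\ge l$, then the condition for $x$ is just $D_x(\mu)\ge0$.
If $a_x<l$, then it refers to $P_{l-a_x}$, and $l-a_x<l$.

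\begin{lemma}\label{lem:chain}
We have $K_1\supseteq K_2\supseteq\cdots$.
Every $\mu\in K_l$ has its support in $T_l$ and satisfies $D_x(\mu)\ge0$ for all
$x\in X$.
\end{lemma}

\begin{lemma}\label{lem:witness}
There are integral circulations $\mu_0,\mu_1,\dots$, only finitely many of them
distinct, such that
\begin{enumerate}
\item for $l\ge0$, the support of $\mu_l$ is exactly $T_l$;
\item for $l\ge1$, we have $\mu_l\in K_l$, and $D_x(\mu_l)\ge1$ whenever $a_x>l$.
\end{enumerate}
\end{lemma}

\begin{example}
In the running example, $D_x(\mu)+D_y(\mu)=-\mu(s_1\to s_3)$.
So $D_x$, $D_y$ and the weight of this bridge vanish on $K_1$, and by flow
conservation so does the weight of the other bridge.
Nothing else vanishes: take weights $1,4,4,1$ on the loops at $s_1,\dots,s_4$ and
weight $1$ on each link.
Hence $P_1=\{\{s_1,s_2\},\{s_3,s_4\}\}$.
In $K_2$, condition~\eqref{eq:cone} for $x$ and $y$ forces the two loops in each
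half to have equal weight, so they cancel on $z$.
Then $D_z$ and the weights of the links vanish, while the loops survive.
Now $P_2$ consists of singletons, and $K_3=\{0\}$.
\end{example}

\section{Main Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} computes the exponents.
It follows their definition, but skips levels at which the cone cannot change.

\begin{algorithm}[t]
\KwIn{a connected VASS $\V$}
set $l:=1$, and set all $a_x$ and $b_t$ to $\infty$\;
\While{true}{
  form the inequalities of $K_l$ from the current exponents\;
  \ForEach{$x$ with $a_x=\infty$}{
     \lIf{no $\mu\in K_l$ has $D_x(\mu)\ge1$}{$a_x:=l$}}
  \ForEach{$t$ with $b_t=\infty$}{
     \lIf{no $\mu\in K_l$ has $\mu(t)\ge1$}{$b_t:=l$}}
  \lIf{no finite sum $a_x+b_t$ exceeds $l$}{\Return the exponents}
  $l:=$ the least sum $a_x+b_t$ that exceeds $l$\;
}
\caption{Computes the exponents of all variables and transitions}
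\label{alg:main}
\end{algorithm}

The next three theorems say what the exponents mean and how large they can be.

\begin{theorem}\label{thm:exp}
If $a_x=\infty$, then $\vbound_x(N)\in2^{\Omega(N)}$.
If $b_t=\infty$, then $\tbound_t(N)\in2^{\Omega(N)}$.
\end{theorem}

\begin{theorem}\label{thm:bounds}
If $a_x<\infty$, then $\vbound_x(N)\in\Theta(N^{a_x})$.
If $b_t<\infty$, then $\tbound_t(N)\in\Theta(N^{b_t})$.
\end{theorem}

\begin{theorem}\label{thm:size}
Every finite exponent is at most $2^{n-1}$.
\end{theorem}

We prove Theorem~\ref{thm:bounds} in Sections~\ref{sec:upper}
and~\ref{sec:lower}, Theorem~\ref{thm:size} in Section~\ref{sec:size}, and
Theorem~\ref{thm:exp} in Section~\ref{sec:exp}.
The bound $2^{n-1}$ improves on the $2^n$ of~\cite{Zul20} only through a slightly
more careful count.
Together with Theorem~\ref{thm:ptime} below, we obtain Zuleger's theorem:

\begin{corollary}\label{cor:main}
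Let $\V$ be a connected VASS of dimension $n$, and let $k=\max_t b_t$.
If $k=\infty$, then $\comp(N)\in2^{\Omega(N)}$.
Otherwise all exponents are finite, $\comp(N)\in\Theta(N^k)$ and
$1\le k\le2^{n-1}$.
The value $k$ is computable in polynomial time.
\end{corollary}

\subsection{Complexity of Algorithm~\ref{alg:main}}

\begin{lemma}\label{lem:skip}
Every finite exponent $l\ge2$ equals $a_x+b_t$ for some $x\in X$ and $t\in T$.
\end{lemma}

\begin{theorem}\label{thm:ptime}
Algorithm~\ref{alg:main} computes all exponents in polynomial time.
\end{theorem}

\begin{proof}
The invariant is that iteration $l$ starts with exactly the exponents below $l$
recorded.
These determine $K_l$, so the iteration ends with exactly the exponents up to $l$
recorded.
If there is a larger finite exponent, then by Lemma~\ref{lem:skip} the least one
is a sum $a_x+b_t$ of two recorded exponents.
So the algorithm neither stops too early nor skips an exponent.

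The value of $l$ increases, and after the first iteration it is always one of the
at most $n|T|$ sums $a_x+b_t$.
Hence there are at most $n|T|+1$ iterations.
Each at most doubles $l$, so $l$ has polynomially many bits.
Each solves at most $n+|T|$ systems of $O(n|Q|+|T|)$ linear inequalities, whose
coefficients are $0$, $\pm1$ or entries of updates. \qed
\end{proof}

\section{Proof of the Upper Bound Theorem}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $a_x<\infty$, then $\vbound_x(N)\in O(N^{a_x})$.
If $b_t<\infty$, then $\tbound_t(N)\in O(N^{b_t})$.
\end{theorem}

\begin{proof}
We prove the claim for all exponents equal to $l$, by induction on $l\ge1$.
Write the system defining $K_l$ as $\varphi_1\ge0,\dots,\varphi_m\ge0$, with two
inequalities for each flow equation.
Let $\gamma$ be the count vector of an $N$-trace. We show that
\begin{equation}\label{eq:error}
\varphi_i(\gamma)\ge-O(N^l)\qquad\text{for all }i.
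\end{equation}
We have $\gamma\ge0$, and $\gamma$ violates each flow equation by at most $1$.
If $a_x\ge l$, then the only form for $x$ is $D_x$, and $D_x(\gamma)\ge-N$.

Now let $a_x<l$ and $C\in P_{l-a_x}$.
Group the steps with source in $C$ into maximal blocks of consecutive steps.
Every block, except possibly the last, ends with a transition $t$ that leaves $C$.
Such a $t$ is not in $T_{l-a_x}$, so $b_t\le l-a_x<l$.
By induction there are $O(N^{l-a_x})$ blocks.
A block lowers $x$ by at most the value of $x$ at its start, which by induction is
$O(N^{a_x})$.
Hence $D_x(\gamma|_C)\ge-O(N^l)$, and~\eqref{eq:error} follows.

By Farkas' Lemma and~\eqref{eq:error}, every fixed linear form $f$ that vanishes
on $K_l$ satisfies $f(\gamma)=-\sum_i\lambda_i\varphi_i(\gamma)\le O(N^l)$.
If $b_t=l$, this gives $\gamma(t)\in O(N^l)$.
If $a_x=l$, it bounds the final value of $x$ by $N+D_x(\gamma)\le O(N^l)$. \qed
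\end{proof}

\section{Proof of the Lower Bound Theorem}\label{sec:lower}

Fix circulations $\mu_l$ as in Lemma~\ref{lem:witness}.
Only finitely many are distinct, so there is an integer $c$ with
$\sum_t\mu_l(t)\,|d_t(x)|\le c$ for all $l$ and $x$.

\begin{lemma}\label{lem:nested}
There are cycles $W(M,L)$, for $M,L\ge1$, all starting in the same state, such
that
\begin{enumerate}
\item $W(M,L)$ has count vector $\sum_{l=0}^L M^l\mu_l$;
\item no prefix of $W(M,L)$ lowers a variable $x$ by more than
$c\sum_{l=0}^L M^{\min(l,a_x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $l\ge0$ and $C\in P_l$, use Euler's theorem to fix a cycle $E_l(C)$ that
has count vector $\mu_l|_C$ and visits all states of $C$.
Given $M$ and $L$, we define cycles $W_i(C)$ for $i=L,\dots,0$ and $C\in P_i$,
each with the same start state as $E_i(C)$.
Let $W_L(C)=E_L(C)$.
For $i<L$, obtain $W_i(C)$ from $E_i(C)$ as follows: for each $C'\in P_{i+1}$ with
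$C'\subseteq C$, insert $M$ consecutive copies of $W_{i+1}(C')$ at one visit to
their start state.
Finally let $W(M,L)=W_0(Q)$.

Say that a step has \emph{level} $l$ if it comes from a copy of some $E_l(\cdot)$.
The sets $C'$ above partition $C$. So, by downward induction on $i$, for
$i\le l\le L$
\begin{equation}\label{eq:level}
\text{the steps of level $l$ in $W_i(C)$ have count vector }M^{l-i}\mu_l|_C .
\end{equation}
The case $i=0$ gives the first claim.

For the second claim, we show that the steps of level $l$ in a prefix lower $x$ by
at most $cM^{\min(l,a_x)}$.
For $l=0$ this holds by the choice of $c$.
For $l\ge1$ let $i=l\ominus a_x$, so that $l-i=\min(l,a_x)$.
All steps of level $l$ lie in non-overlapping sub-paths of the form $W_i(C)$ with
$C\in P_i$.
In each of these, their total effect on $x$ is $M^{l-i}D_x(\mu_l|_C)\ge0$,
by~\eqref{eq:level} and~\eqref{eq:cone}.
A prefix cuts at most one of these sub-paths, and by~\eqref{eq:level} the steps of
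level $l$ in the cut part lower $x$ by at most $cM^{l-i}$. \qed
\end{proof}

We now run such cycles one after another.
Given a sequence of \emph{rounds} $R_j=W(M_j,L_j)$, $j\ge1$, define
\[
h_j(x)=c\sum_{l=0}^{L_j}M_j^{\min(l,a_x)},\quad
g_j(x)=\sum_{l=1}^{L_j}M_j^{\,l}\,D_x(\mu_l),\quad
G_j(x)=j+\sum_{i<j}g_i(x).
\]
Here $h_j(x)$ bounds what $R_j$ needs, and $g_j(x)$ is what it gains at the levels
$l\ge1$.
Every summand of $g_j(x)$ is non-negative by Lemma~\ref{lem:chain}.

\begin{lemma}\label{lem:rounds}
Suppose that $h_j(x)\in O(G_j(x))$ as $j\to\infty$, for every $x$.
Then there is an integer $r\ge1$ such that, for every $N\ge1$, the path
$R_1^rR_2^r\cdots R_N^r$ is a trace when all variables start at $(c+1)rN$.
The final value of each $x$ is at least $G_N(x)$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ with $h_j(x)\le rG_j(x)$ for all $j$ and $x$.
Each copy of $R_i$ has effect $g_i(x)+D_x(\mu_0)\ge g_i(x)-c$ on $x$, and there
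are $rN$ copies of rounds in total.
So at the start and at the end of any copy of $R_j$, the value of $x$ is at least
\[ (c+1)rN-crN+r\sum_{i<j}g_i(x)\ \ge\ rG_j(x)\ \ge\ h_j(x). \]
By Lemma~\ref{lem:nested}, $x$ stays non-negative during that copy.
The case $j=N$ also gives the final value. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For every fixed $L\ge1$ there are $O(N)$-traces $\zeta_N$ in which every variable
$x$ has final value $\Omega(N^{\min(a_x,L)})$ and every transition $t$ occurs
$\Omega(N^{\min(b_t,L)})$ times.
\end{theorem}

\begin{proof}
Take $R_j=W(j,L)$.
For a variable $x$ let $e=\min(a_x,L)$. Then $h_j(x)\le c(L+1)j^e$.
Also $G_j(x)\in\Omega(j^e)$. This is clear for $e=1$.
For $e\ge2$ we have $D_x(\mu_{e-1})\ge1$ by Lemma~\ref{lem:witness}, and so
$g_i(x)\ge i^{e-1}$.
Thus Lemma~\ref{lem:rounds} provides traces $\zeta_N$ with the required final
values.
For a transition $t$ let $e=\min(b_t,L)$. Then $\mu_{e-1}(t)\ge1$, so $t$ occurs
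at least $j^{e-1}$ times in $R_j$ and $\Omega(N^e)$ times in $\zeta_N$. \qed
\end{proof}

If $\zeta_N$ is a $\kappa N$-trace for every $N$, then
$\zeta_{\lfloor N/\kappa\rfloor}$ is an $N$-trace.
Taking $L$ at least as large as all finite exponents, we get the lower bounds that
match Theorem~\ref{thm:upper}. This proves Theorem~\ref{thm:bounds}.

\section{The Size of the Exponents}\label{sec:size}

\begin{lemma}\label{lem:sum}
Every finite exponent $l\ge2$ satisfies $l\le\sum_{x:\,a_x<l}a_x$.
\end{lemma}

\begin{proof}
Let $S=\{x\mid a_x<l\}$ and $\sigma=\sum_{x\in S}a_x$, and suppose that
$l>\sigma$.
Take the traces $\zeta_N$ of Theorem~\ref{thm:lower} for $L=l$.
Label each position of $\zeta_N$ with its state and the values of the variables in
$S$.
By Theorem~\ref{thm:upper}, only $O(N^\sigma)$ labels occur.
As long as two positions have the same label, cut out the part of the path between
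them.
Each part cut out is a cycle with effect zero on all variables in $S$, and in the
end only $O(N^\sigma)$ steps remain.

Let $\mu$ be the sum of the count vectors of these cycles.
It is a circulation that differs from the count vector of $\zeta_N$ by
$O(N^\sigma)$.
Since $l>\max(1,\sigma)$, we can fix $N$ so large that
\begin{equation}\label{eq:positive}
\begin{aligned}
D_y(\mu)&\ge\Omega(N^l)-O(N)-O(N^\sigma)>0 &&\text{for all $y$ with }a_y\ge l,\\
\mu(t)&\ge\Omega(N^l)-O(N^\sigma)>0 &&\text{for all $t$ with }b_t\ge l.
\end{aligned}
\end{equation}

We show by induction that $\mu\in K_i$ for $i=1,\dots,l$.
For $y\notin S$, condition~\eqref{eq:cone} of $K_i$ reads $D_y(\mu)\ge0$, which
holds by~\eqref{eq:positive}.
For $x\in S$ let $j=i\ominus a_x<i$.
The support of $\mu$ lies in $T_j$: this is trivial for $j=0$, and otherwise
follows from $\mu\in K_j$ and Lemma~\ref{lem:chain}.
So each of our cycles stays within a single component in $P_j$.
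Hence, for $C\in P_j$, the vector $\mu|_C$ is a sum of count vectors of some of
these cycles, and $D_x(\mu|_C)=0$.

Thus $\mu\in K_l$.
But $l$ is an exponent, so one of the forms in~\eqref{eq:positive} vanishes on
$K_l$. This is a contradiction. \qed
\end{proof}

To prove Theorem~\ref{thm:size}, list the finite variable exponents, with
multiplicity, as $e_1\le\dots\le e_p$, where $p\le n$.
Lemma~\ref{lem:sum} gives $e_1=1$ and $e_{i+1}\le e_1+\dots+e_i$ for $1\le i<p$.
Each term therefore at most doubles the partial sum, and
$e_1+\dots+e_p\le2^{n-1}$.
By Lemma~\ref{lem:sum} again, every finite exponent is $1$ or at most this sum.
\qed

\section{Exponential Witness}\label{sec:exp}

To prove Theorem~\ref{thm:exp}, we apply Lemma~\ref{lem:rounds} to the rounds
$R_j=W(2,j)$.

If $a_x<\infty$, then $h_j(x)\le c(j+1)2^{a_x}\in O(j)$ and $G_j(x)\ge j$.
If $a_x=\infty$, then $h_j(x)\le c\,2^{j+1}$.
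In this case $g_i(x)\ge2^iD_x(\mu_i)\ge2^i$, so $G_j(x)\ge j+2^j-2\ge2^{j-1}$.

Hence Lemma~\ref{lem:rounds} applies.
It gives $\kappa N$-traces, for a constant $\kappa$, in which every $x$ with
$a_x=\infty$ has final value at least $2^{N-1}$.
Every $t$ with $b_t=\infty$ occurs at least $2^N\mu_N(t)\ge2^N$ times in the last
round.
Replacing $N$ by $\lfloor N/\kappa\rfloor$ completes the proof. \qed

\appendix

\section{Proof of Lemma~\ref{lem:chain}}

The sets $T_l$ decrease, so $P_{l+1}$ refines $P_l$.
Hence each inequality~\eqref{eq:cone} of $K_l$ is a sum of inequalities of
$K_{l+1}$, and $K_{l+1}\subseteq K_l$.
Let $\mu\in K_l$.
If $t\notin T_l$, then $b_t\le l$, so $\mu\in K_{b_t}$ and $\mu(t)=0$.
Summing~\eqref{eq:cone} over $C$ gives $D_x(\mu)\ge0$. \qed

\section{Proof of Lemma~\ref{lem:witness}}

Let $\mu_0$ be the count vector of a cycle that uses every transition; it exists
because $\V$ is connected.
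Let $l\ge1$.
By Lemma~\ref{lem:chain}, the forms $D_x$ and $\mu\mapsto\mu(t)$ are non-negative
on $K_l$, and those that do not vanish on $K_l$ are exactly those with exponent
greater than $l$.
For each of these, pick a vector of $K_l$ on which it is positive.
Add these vectors and clear denominators to get $\mu_l$.
Make the same choice whenever two cones are equal.
There are only finitely many distinct cones, because $Q$ has only finitely many
partitions. \qed

\section{Proof of Corollary~\ref{cor:main}}

We have $\max_t\tbound_t(N)\le\comp(N)\le\sum_t\tbound_t(N)$.
If $k<\infty$, then $K_k=\{0\}$, so $a_x\le k$ for all $x$.
Now apply Theorems~\ref{thm:exp}, \ref{thm:bounds}, \ref{thm:size}
and~\ref{thm:ptime}. \qed

\section{Proof of Lemma~\ref{lem:skip}}

Some form vanishes on $K_l$ but not on $K_{l-1}$, so the two cones differ.
Hence $P_{l\ominus a_x}\ne P_{(l-1)\ominus a_x}$ for some $x$.
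This forces $l>a_x$ and $T_{l-a_x}\ne T_{l-a_x-1}$, that is, $b_t=l-a_x$ for some
$t$. \qed

\end{document}
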